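\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A Short Proof for Optimal Orthogonal Graph Drawing\\ with Convex Bend Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the problem \textsc{OptimalFlexDraw}, every edge of a planar graph with maximum degree~4 has a cost that depends on its number of bends, and one seeks a cheapest orthogonal drawing over all planar embeddings. Bl\"asius, Rutter and Wagner solved it for convex costs with a free first bend. Their algorithm takes $\mathcal O(n\cdot T_{\flow}(n))$ time for biconnected and $\mathcal O(n^2\cdot T_{\flow}(n))$ time for connected graphs, where $T_{\flow}(n)$ is the time for one planar minimum-cost flow computation. They also showed that some optimal drawing has at most three bends per edge, apart from one edge per block that may have four.

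  We give a short proof of these results. Their main difficulty is to bound the bends of whole subgraphs. We obtain this bound in a single step from Euler's formula and shortest-path potentials, and the same step takes care of cutvertices.
\end{abstract}

\section{Introduction}

An orthogonal drawing represents each edge of a graph by a chain of horizontal and vertical segments. Such a drawing is easiest to read if it has no crossings and few bends, and bends on important edges matter more than others. The problem \textsc{OptimalFlexDraw} models this by giving each edge its own cost function. It asks for a planar orthogonal drawing of minimum total cost.

For a fixed planar embedding and convex costs, the problem is solved by the flow network of Tamassia~\cite{t-87}. If the embedding is free, Garg and Tamassia~\cite{gt-01} show that it is $\mathcal{NP}$-hard even to decide whether bends can be avoided. Di Battista et al.~\cite{dlv-98} minimize the number of bends over all embeddings for series-parallel graphs and for maximum degree~3, and Didimo et al.~\cite{dlop-20} achieve linear time in the latter case. For maximum degree~4, the hardness disappears once every edge may have one bend. Morgana et al.~\cite{mms-04} characterize the plane graphs that need no more than that, and Bl\"asius et al.~\cite{bkrw-14} test arbitrary positive bounds on the bends over all embeddings. Finally, Bl\"asius, Rutter and Wagner~\cite{brw-12} solve \textsc{OptimalFlexDraw} in polynomial time if the costs are convex and the first bend of each edge is free.

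Their algorithm is a dynamic program on the SPQR-tree that computes a cost function for each split component by means of flows. These functions are in general convex only up to three bends, so one has to show that three bends per split component suffice. In~\cite{brw-12} this is done by making an optimal drawing tight, guarding the split components by safety edges, removing bends one at a time along cycles of a dual graph, and rerooting the tree. Cutvertices require a further structure, the restricted SPQR-tree. Bl\"asius, Lehmann and Rutter~\cite{blr-16} place the algorithm in a more general framework, but rely on~\cite{brw-12} for the bound on the bends and for convexity. We know of no other proof.

\paragraph{Contribution and Outline.}

We prove the result of~\cite{brw-12}, with the same running times and the same bound on the bends, without tight drawings, safety edges or restricted SPQR-trees. The idea is the following. Label each direction of an edge with its number of right bends, minus its number of left bends, minus~1. In a biconnected graph, the labels sum to at most~2 along every cycle except the outer one. Hence, if we round every label to the nearest number in $\{0,1,2\}$, none of these sums decreases. This is exactly the condition under which shortest-path potentials yield a drawing whose labels are at most the rounded ones. That drawing is no more expensive, and label~2 means three bends. The outer cycle forces one exception.

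The argument applies unchanged to a skeleton of the SPQR-tree. Thus we never have to control nested split components simultaneously, and the cost function of a split component can simply be its true minimum cost.

We keep the plan of the algorithm from~\cite{brw-12}: flows on skeletons, convexity up to three bends (including the final inequality in Lemma~\ref{lem:convex}), starting at an arbitrary node of the tree, rerouting an edge with five bends, and combining blocks along the BC-tree. Edges that occupy several ports are the thick edges of~\cite{blr-16}, and our values are a form of spirality~\cite{dlv-98}. Lemma~\ref{lem:unwind} is the unwinding property of~\cite{bkrw-14}, which we reprove. Counting the legs of a cycle, as in Lemma~\ref{lem:cycle}, is a standard tool for maximum degree~3~\cite{rnn-03,dlop-20}. The only results we use without proof are the standard facts stated in Section~\ref{sec:prelim}.

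Section~\ref{sec:fixed} contains the rounding argument. In Section~\ref{sec:split} we use it to express the cost functions of split components by convex flows. Section~\ref{sec:variable} gives the algorithms for biconnected and for connected graphs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{OptimalFlexDraw}

An instance is a loopless planar graph $G$ with $n$ vertices and maximum degree at most~4, together with a function $\cost_e\colon\mathbb N_0\to\mathbb R\cup\{\infty\}$ for each edge $e$. Drawing $e$ with $\rho$ bends costs $\cost_e(\rho)$. A function on consecutive integers is \emph{convex} if the set where it is finite is an interval on which its differences are non-decreasing. The instance is \emph{convex} if every $\cost_e$ is convex and non-decreasing and satisfies $\cost_e(0)=\cost_e(1)$. Such a function takes only finitely many values below any bound, so all minima below are attained.

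All instances in this paper are convex. We assume that $G$ is connected, as components can be drawn side by side. We also assume that some drawing has finite cost. Otherwise our algorithms report this, and all drawings are equally good.

\subsection{BC-Tree and SPQR-Tree}

The \emph{blocks} of $G$ are its bridges and its maximal biconnected subgraphs. The \emph{BC-tree} joins each block to the cutvertices it contains. A \emph{rotation system} is a planar embedding without a choice of the outer face.

Let two biconnected graphs share exactly the vertices $s$ and $t$, and let them contain edges $\eps$ and $\eps'$, respectively, between $s$ and $t$. To \emph{glue} them, take their union and delete $\eps$ and $\eps'$. Rotation systems are glued by merging each of the two faces at $\eps$ with the matching face at $\eps'$. A face of the result \emph{stems from} the faces it was formed of.

A biconnected planar graph $G$ has an \emph{SPQR-tree} $\mathcal T$, of linear total size and computable in linear time, with the following properties~\cite{dt-96,gm-01}; we use the version without Q-nodes. Each node $\mu$ has a \emph{skeleton} $\skel(\mu)$, which is a cycle (S-node), a bundle of parallel edges (P-node) or a simple triconnected graph (R-node). Skeletons have at least three edges, unless $G$ has only two, and no two S-nodes are adjacent. Each edge of $G$ is a \emph{real} edge of exactly one skeleton. All other edges are \emph{virtual} and come in pairs of \emph{twins}, one pair for each edge of $\mathcal T$. Gluing along all twins yields $G$, and the rotation systems of $G$ are exactly those glued from rotation systems of the skeletons.

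Summing over the skeletons that contain a vertex $v$, the definition of gluing gives
\begin{equation}
  \label{eq:degree}
  \deg_G(v)-2=\sum_\mu\bigl(\deg_{\skel(\mu)}(v)-2\bigr).
\end{equation}
In particular, a bundle has at most four edges. A cycle has one rotation system and a triconnected graph has two, which are mirror images. So every skeleton has $\mathcal O(1)$ rotation systems.

\subsection{Orthogonal Representation}
\label{sec:repr}

We describe drawings in a way that also applies to skeletons. In a \emph{port graph}, which is a connected planar graph, each vertex has four \emph{ports}. Each edge occupies between one and three ports at each of its ends, no port is occupied twice, and the remaining ports are \emph{free}. Let $w(e)\in[-2,2]$ be the number of ports occupied by $e$, minus~4. In $G$ itself, each edge occupies one port at each end, so $w(e)=-2$.

An \emph{embedding} of a port graph consists of a rotation system, an outer face, and a placement of each free port in one of the \emph{corners} between consecutive edges at its vertex. We write $\free(f)$ for the number of free ports in the face $f$. The two directions $d$ and $\bar d$ of an edge are its \emph{darts}. If $x$ is a function on darts, then $x(P)$ denotes its sum over a set $P$, and $x(f)$ its sum over the darts that have $f$ on their left. A \emph{representation} is an embedding together with integer \emph{labels} $x(d)$ such that
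\begin{align}
  x(d)+x(\bar d)&=w(e) &&\text{for each edge $e$ with darts $d,\bar d$,} \tag{E}\label{eq:E}\\
  x(f)+\free(f)&=\pm4 &&\text{for each face $f$, with $+4$ exactly for the outer face.} \tag{F}\label{eq:F}
\end{align}
By~\eqref{eq:E}, all labels and free ports add up to $4|V|-4|E|$, and by~\eqref{eq:F} they add up to $8-4|F|$. These numbers agree by Euler's formula. Hence \emph{equation~\eqref{eq:E} for any one edge follows from all the other equations}.

A drawing of $G$ yields a representation in which $x(d)+1$ is the number of right bends minus the number of left bends along $d$. Indeed, a corner with $i$ free ports counts as $i-1$ right turns, so $x(f)+\free(f)$ is the total turn around $f$. Conversely, Tamassia~\cite{t-87} shows that every representation of $G$ belongs to a drawing in which the edge of each dart $d$ has exactly $|x(d)+1|=1+\max\{x(d),x(\bar d)\}$ bends. This drawing can be computed in time linear in its size~\cite[Chapter~5]{dett-99}.

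We therefore set $c_e(k)=\cost_e(|k+1|)$ and look for a representation of minimum \emph{cost} $\sum_e c_e(x(d_e))$, where $d_e$ is either dart of $e$. As the first bend is free, we have
\begin{equation}
  c_e(k)=c_e(w(e)-k)\ \text{ for all $k$},\qquad c_e(k+1)\le c_e(k)\ \text{ for all $k<0$}. \tag{C}\label{eq:C}
\end{equation}

Two operations preserve \eqref{eq:E} and~\eqref{eq:F}. \emph{Mirroring} reflects the embedding and swaps the two labels of each edge. If $d$ has the outer face on its left and another face on its right, \emph{rerouting} its edge subtracts~8 from $x(d)$, adds~8 to $x(\bar d)$ and makes that other face the outer face.

\subsection{Flow Network}
\label{sec:flow}

Our networks have integer supplies and demands. Each arc carries an integer amount, possibly negative, from an interval of constant size, and has a cost function on this interval. If these functions are convex, we can start each arc at its cheapest amount and represent every further unit in either direction by an arc of capacity~1. This gives an ordinary minimum-cost flow problem. We write $T_{\flow}(n)\ge n$ for the time to solve it in a planar network of size $\mathcal O(n)$.

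The linear program for this problem has integral optima, and the optimum of a linear program is convex in its right-hand side; see~\cite{s-03}. Thus, \emph{if $k$ units of supply are moved from one node to another in a network with convex costs, the minimum cost is convex in~$k$}.

\section{Bounding the Bends for a Fixed Planar Embedding}
\label{sec:fixed}

In this section $x$ is a representation of a biconnected port graph $K$. Cycles are simple and directed. For a cycle $C$, let $\ell(C)$ be the number of ports at vertices of $C$ that lie strictly to its left, whether free or occupied.

\begin{lemma}
  \label{lem:cycle}
  The sum $x(C)+\ell(C)$ is $4$ if the outer face lies to the left of $C$, and $-4$ otherwise. Moreover, $\ell(C)\ge2$ unless the left side of $C$ is a single face.
\end{lemma}
\begin{proof}
  Suppose that $n'$ vertices, $m'$ edges and $r'$ faces lie strictly to the left of $C$. This side contains $4n'+\ell(C)$ ports, each of them free or occupied by one of the $m'$ edges. Add up~\eqref{eq:F} for the $r'$ faces. By~\eqref{eq:E}, the left-hand sides give $x(C)+4n'+\ell(C)-4m'$. The right-hand sides give $-4r'$, plus~8 if the outer face is among them. Euler's formula $n'-m'+r'=1$ yields the first claim.

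  If the left side is not a single face, it contains an edge. By biconnectivity, this edge lies on a path through the left side that joins two distinct vertices of $C$. The path occupies a port at each of them.
\end{proof}

The next lemma is the classical criterion for the existence of potentials~\cite[Section~8.2]{s-03}. Geometrically, it turns each vertex by a suitable multiple of $90^\circ$.

\begin{lemma}
  \label{lem:potential}
  Let $u$ assign integers to the darts such that $u(d)+u(\bar d)\ge w(e)$ for every edge $e$ and $u(C)\ge x(C)$ for every cycle $C$. Then $K$ has a representation $y\le u$ with the same embedding as $x$.
\end{lemma}
\begin{proof}
  Give each dart $d$ the length $u(d)-x(d)$. No closed walk has negative length, so there is a minimum length $p(v)$ of a walk ending in $v$. For a dart $d$ from $s$ to $t$, set $y(d)=x(d)+p(t)-p(s)$. Then $y(d)\le u(d)$. Sums along closed walks are unchanged, so \eqref{eq:E} and~\eqref{eq:F} hold.
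\end{proof}

To cover split components as well, we allow $K$ to have a \emph{parent edge}, which stands for the rest of the graph. It has no cost and must lie on the outer face. The darts of all other edges are \emph{proper}. The \emph{value} of a parent dart $d$ with left face $f$ is what the rest of $K$ contributes to $f$, namely
\[\val(d)=x(f)+\free(f)-x(d).\]
The two values of a parent edge $e$ sum to $-w(e)\le2$, and rerouting $e$ does not change them. Suppose that a cycle $C$ consists of $d$ and a path $P$. The outer face lies to the left of $C$ if and only if it is $f$, so Lemma~\ref{lem:cycle} gives
\begin{equation}
  \label{eq:path}
  x(P)=\val(d)-\ell(C).
\end{equation}

Write $k^+=\max\{k,0\}$. A \emph{reduction} of $x$ is a representation $y$ with the same embedding such that $y(d)\le x(d)^+$ for all proper darts. If the labels of a non-parent edge change, then one of them grows and ends up at most~0. Hence \emph{a reduction does not increase the cost}, provided that the cost functions satisfy~\eqref{eq:C}.

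\begin{lemma}
  \label{lem:unwind}
  If a parent dart $d$ has negative value, then $x$ has a reduction in which this value is larger by~$1$.
\end{lemma}
\begin{proof}
  Let $u(d)=x(d)-1$ and $u(\bar d)=x(\bar d)+1$, and let $u=x^+$ on proper darts. The conditions of Lemma~\ref{lem:potential} are clear except for a cycle formed by $d$ and a path $P$, and there $u(P)\ge0\ge x(P)+1$ by~\eqref{eq:path}. By~\eqref{eq:E}, the resulting representation agrees with $u$ on $d$ and $\bar d$.
\end{proof}

We come to the main lemma. The \emph{load} of $x$ is the larger of the two values if $K$ has a parent edge. Otherwise it is $x(f)=4-\free(f)$ for the outer face $f$.

\begin{lemma}
  \label{lem:round}
  If $x$ has load $m\le4$, then it has a reduction with the same values in which all proper darts have label at most~$2$, except possibly for one dart with label at most~$m$. If $K$ has no parent edge, this dart has the outer face on its left.
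\end{lemma}
\begin{proof}
  Call the set of proper darts of a cycle a \emph{route}, and call a route $P$ \emph{heavy} if $x(P)>2$. By Lemma~\ref{lem:cycle}, a cycle without a parent dart is heavy only if its left side is exactly the outer face, and then $K$ has no parent edge. By~\eqref{eq:path} and $m\le4$, a cycle through a parent dart $d$ gives a heavy route only if $\val(d)>2$ and its left side is a single face. At most one of the two values exceeds~2. So in either case there is at most one heavy route $Q$, and $3\le x(Q)\le m$.

  If $Q$ exists, let $q$ be a dart of $Q$ with the largest label. Let $u=x$ on the parent darts, and set
  \[u(q)=\min\{x(q)^+,m\},\qquad u(d)=\min\{x(d)^+,2\}\quad\text{for all other proper darts $d$}.\]
  By Lemma~\ref{lem:potential} it suffices to show $u(P)\ge x(P)$ whenever $P$ is a route or the pair of darts of a non-parent edge. The parent labels, and thus the values, are then preserved because of~\eqref{eq:E}.

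  We may assume that some $d\in P$ has $u(d)<x(d)$. As $u$ is non-negative on $P$, we get $u(P)\ge u(d)\ge2$, which is enough unless $P=Q$. So let $P=Q$. If $d=q$, then $u(Q)\ge m$. Otherwise $x(q)\ge x(d)\ge3$, and $u(Q)\ge u(q)+u(d)\ge5>m$.
\end{proof}

\begin{corollary}
  \label{cor:bends}
  Every representation of a biconnected instance can be turned, without increasing its cost, into one with at most three bends per edge, except possibly for one edge with four bends. If the outer face contains a free port, the embedding is preserved.
\end{corollary}
\begin{proof}
  Apply Lemma~\ref{lem:round}. If a label~4 remains, then the load is~4, so the outer face contains no free port. Rerouting that edge changes its labels from $(4,-6)$ to $(-4,2)$, that is, from five bends to three.
\end{proof}

\section{Cost Functions of Split Components}
\label{sec:split}

Let $G$ be biconnected. We first turn its skeletons into port graphs. By~\eqref{eq:degree}, a vertex $v$ of degree at most~3 has its full degree in some skeleton, which we fix as its \emph{home}, and degree~2 in all other skeletons containing it. Assign the free ports of $v$ to its home, and assign every occupied port of $G$ to the skeleton of its real edge. A virtual edge occupies those ports of its ends that are assigned to the other side of its edge in $\mathcal T$.

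Both sides have a real edge at each end, so the skeletons and all graphs glued from them are port graphs. Twins $\eps,\eps'$ occupy complementary ports, and hence $w(\eps')=-w(\eps)$. Gluing neither adds nor removes corners at a vertex in its home, so placements of the free ports in a glued graph correspond exactly to placements in its skeletons.

The \emph{split component} $H_\eps$ of a virtual edge $\eps$ is glued from all skeletons on the side of its twin $\eps'$, and it has $\eps'$ as its parent edge. Let $c_\eps(k)$ be the minimum cost of a representation of $H_\eps$ with values $k$ and $w(\eps)-k$. By mirroring, we may choose which parent dart gets which value. By Lemma~\ref{lem:unwind}, $c_\eps$ satisfies~\eqref{eq:C}. Thus representations of skeletons have a cost, too, and reductions do not increase it.

Let $\mu$ be a node, and let $K$ be either $G$ or a split component whose parent edge lies in $\skel(\mu)$. Consider a representation of $K$ whose outer face stems from a face of $\skel(\mu)$; for a split component this is always so. It \emph{induces} an embedding and labels on $\skel(\mu)$. Real edges and the parent edge keep their labels. A dart of any other edge $\eps$ is labeled with the amount that the darts and free ports of $H_\eps$ contribute to~\eqref{eq:F} for the face on its left.

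\begin{lemma}
  \label{lem:glue}
  The induced labels form a representation of $\skel(\mu)$ of at most the same cost. Conversely, every representation of $\skel(\mu)$ of finite cost is induced by a representation of $K$ of the same cost.
\end{lemma}
\begin{proof}
  We treat one virtual edge $\eps$ at a time. Gluing merges the face $f$ to the left of a dart $d$ of $\eps$ with the face to the left of a parent dart $d'$ of $H_\eps$. For the merged face, the left-hand side of~\eqref{eq:F} is
  \[x(f)+\free(f)-x(d)+\val(d').\]
  So if $x(d)=\val(d')$, then \eqref{eq:F} holds for the merged face if and only if it holds for $f$. All faces away from $\eps$ and $\eps'$ are unaffected.

  For the second claim, we therefore glue in a cheapest representation of $H_\eps$ whose values are the labels of $\eps$. For the first claim, we split off $H_\eps$; here $x(d)=\val(d')$ holds by definition. We make one of the faces at $\eps'$ the outer face of $H_\eps$ and choose the labels of $\eps'$ so that \eqref{eq:F} holds. In each of the two parts, \eqref{eq:E} for the new edge follows from the other equations (Section~\ref{sec:repr}). So both parts carry representations, and that of $H_\eps$ costs at least $c_\eps(x(d))$.
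\end{proof}

Lemmas~\ref{lem:round} and~\ref{lem:glue} lead to the following \emph{skeleton problem}. We are given a skeleton with a rotation system and an outer face. Optionally, we are also given a parent edge with prescribed values, one \emph{pinned} dart with prescribed label 3 or~4, and a lower bound on the number of free ports in one corner. We seek a cheapest representation that respects these data and has label at most~2 on all other proper darts. Unless an edge $e$ has prescribed labels, both of its labels thus lie in $I_e=[w(e)-2,2]$.

This is a flow problem, as in~\cite{t-87}. The network has a node for each vertex, edge and face. A vertex supplies its free ports and sends them through its corners to the faces, at no cost. An edge $e$ supplies $w(e)$ and sends the amount $x(d)$ to the face on the left of each of its darts $d$. The outer face demands $4$ and every other face $-4$. The network is planar, and flow conservation is exactly \eqref{eq:E} and~\eqref{eq:F}. We restrict each arc to the amounts allowed above, and charge the cost of each edge to one of its two arcs. On $I_e$ we charge a function $\hat c_e$ that equals $c_e$, with one exception:
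\[\hat c_e(1)=\min\{c_e(0),c_e(1)\}\qquad\text{if } w(e)=2.\]

\begin{lemma}
  \label{lem:network}
  A minimum-cost flow yields an optimal solution of the skeleton problem with the same cost.
\end{lemma}
\begin{proof}
  As $\hat c_e\le c_e$, it suffices to get rid of each edge $\eps$ with $w(\eps)=2$ that is charged $\hat c_\eps(1)$, at no additional cost, whenever $\hat c_\eps(1)=c_\eps(0)$. Such an edge occupies three ports at each end. So its ends have degree~2, the skeleton is a cycle, and each of the two edges next to $\eps$ occupies a single port at the common end. These two edges are real: a virtual edge of a cycle has its twin in a skeleton of minimum degree at least~3, and therefore occupies at least two ports at each end.

  One of these two real edges is not pinned, and by~\eqref{eq:E} it has a dart $d$ with negative label. Raise $x(d)$ by~1 and lower $x(\bar d)$ by~1, which by~\eqref{eq:C} does not increase the cost. To restore \eqref{eq:F} in the two faces, change the labels of $\eps$ from $(1,1)$ to $0$ and~$2$. Now $\eps$ really costs $c_\eps(0)$.
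\end{proof}

Let $\eps$ be a virtual edge with twin $\eps'$ in $\skel(\mu)$, and fix a dart $d'$ of $\eps'$. For $k\in I_\eps$ and a rotation system $\mathcal E$ of $\skel(\mu)$, consider the skeleton problem with parent edge $\eps'$ and no pinned dart in which $d'$ has value $k$ and the outer face on its left. Let $g_{\mathcal E}(k)$ be its optimum. The requirements on $d'$ can always be met by mirroring and rerouting, and the load is at most~2. So Lemmas~\ref{lem:glue} and~\ref{lem:round} give
\begin{equation}
  \label{eq:recursion}
  c_\eps(k)=\min_{\mathcal E}g_{\mathcal E}(k)\qquad\text{for }k\in I_\eps.
\end{equation}

\begin{lemma}
  \label{lem:convex}
  For every edge $e$ of a skeleton, $\hat c_e$ is convex on $I_e$.
\end{lemma}
\begin{proof}
  For real edges this holds because $\cost_e$ is convex and non-decreasing. For $w(e)\ge1$ it follows from~\eqref{eq:C}. Indeed, if $w(e)=2$, then $\hat c_e(1)\le\hat c_e(0)=\hat c_e(2)$, and if $w(e)=1$, then $c_e(0)=c_e(1)\le c_e(-1)=c_e(2)$.

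  For a virtual edge with $w(e)\le0$ we use induction on the number of skeletons in $H_e$. The networks for~\eqref{eq:recursion} then have convex costs, and changing $k$ moves supply between the two faces at the parent edge. So every $g_{\mathcal E}$ is convex, by Lemma~\ref{lem:network} and Section~\ref{sec:flow}. If the twin of $e$ lies in a cycle, there is only one rotation system and we are done.

  Otherwise both ends of the twin have degree at least~3 in its skeleton. The twin occupies $4-w(e)\ge4$ ports, so $w(e)=0$ and both degrees are exactly~3. The skeleton is thus triconnected or a bundle of three edges. It has just two rotation systems, which are mirror images, and hence $c_e(k)=\min\{g(k),g(-k)\}$ on $[-2,2]$ for a convex function $g$. By symmetry we may assume $c_e(2)=g(2)$, and then
  \[2c_e(1)\le2g(1)\le g(0)+g(2)=c_e(0)+c_e(2).\]
  By~\eqref{eq:C}, the function $c_e$ is even and satisfies $c_e(0)\le c_e(1)\le c_e(2)$. So it is convex.
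\end{proof}

Thus a skeleton problem takes one flow computation once the costs of its edges are known. Using~\eqref{eq:recursion}, we process all virtual edges $\eps$, both twins of each pair, in order of the number of skeletons in $H_\eps$. This yields every $c_\eps$ on $I_\eps$ with $\mathcal O(n)$ flow computations in total. We store the solutions, so that Lemma~\ref{lem:glue} can recursively expand a solution of a skeleton problem to the whole graph.

\section{Optimizing over All Planar Embeddings}
\label{sec:variable}

\subsection{Biconnected Graphs}

It remains to find a skeleton in which the exceptional dart of Lemma~\ref{lem:round} is not virtual.

\begin{theorem}
  \label{thm:biconnected}
  An optimal drawing of a convex biconnected instance of \textsc{OptimalFlexDraw} can be computed in $\mathcal O(n\cdot T_{\flow}(n))$ time.
\end{theorem}
\begin{proof}
  Compute every $c_\eps$ on $I_\eps$. For each skeleton, each of its rotation systems and each of its darts $d$, take the face to the left of $d$ as the outer face. Solve the skeleton problem without a parent edge, once with no pinned dart and, if $d$ is real, also with $d$ pinned to~3 and to~4. These are $\mathcal O(n)$ flow computations. Expand the cheapest solution to a representation of $G$.

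  For correctness, consider an optimal representation of $G$ with outer face $f$. Each edge of $\mathcal T$ divides the edges and free ports of $G$ into two sides, whose contributions to $x(f)+\free(f)$ sum to~4. If only one side has an edge on $f$, direct the tree edge towards this side. Otherwise direct it away from a side that contributes at most~2.

  The directed tree has a sink $\tau$. No split component of a virtual edge of $\skel(\tau)$ contains all edges of $f$, so $f$ stems from a face of $\skel(\tau)$. In the representation induced on $\skel(\tau)$, every virtual dart with the outer face on its left has label at most~2. This remains true for the reduction given by Lemma~\ref{lem:round}, so its exceptional dart, if there is one, is real. The reduction is therefore feasible for one of the skeleton problems we solved, and it costs no more than the optimum.
\end{proof}

\subsection{Connected Graphs}

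To attach a block at a cutvertex, we need free ports of this vertex in the outer face of the block. Such a port lowers the load to at most~3, and we can afford to try all positions of the exceptional dart.

\begin{lemma}
  \label{lem:outer}
  Let $G$ be biconnected. With $\mathcal O(n^2)$ flow computations we can find, for every vertex $v$ and every $a$ with $1\le a\le4-\deg(v)$, a cheapest representation with at least $a$ free ports of $v$ in the outer face.
\end{lemma}
\begin{proof}
  In addition to $c_\eps$ on $I_\eps$, we compute $c_\eps(3)$ for all virtual edges, in the same order as before. Here the load is~3. By Lemmas~\ref{lem:glue} and~\ref{lem:round}, equation~\eqref{eq:recursion} remains valid if we also minimize over the $\mathcal O(n)$ ways to pin at most one dart, real or virtual, to~3. The cost of the pinned edge is already known.

  If the outer face of $G$ contains a free port of $v$, then it stems from a face of the home of $v$, and the representation induced there has load at most~3. By the same two lemmas, it suffices to solve $\mathcal O(n)$ skeleton problems for the home of $v$. We choose a rotation system, a corner at $v$ that lies in the outer face and must receive at least $a$ free ports, and at most one dart pinned to~3.
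\end{proof}

\begin{theorem}
  \label{thm:connected}
  An optimal drawing of a convex instance of \textsc{OptimalFlexDraw} can be computed in $\mathcal O(n^2\cdot T_{\flow}(n))$ time. Moreover, some optimal drawing has at most three bends per edge, except possibly for one edge in each block with four bends.
\end{theorem}
\begin{proof}
  Root the BC-tree at a block $\beta$. For a block $B\ne\beta$, let $v$ be its parent cutvertex, let $A$ be the parent block of $v$, and let $a=\deg_A(v)$. A representation of $B$ is \emph{admissible} if at least $a$ free ports of $v$ lie in its outer face. Every representation of $\beta$ is admissible. Let $L(\beta)$ be the sum, over all blocks, of the minimum cost of an admissible representation.

  For a bridge, a straight segment is admissible and cheapest. To every other block we apply Theorem~\ref{thm:biconnected} and Lemma~\ref{lem:outer} once. This takes $\mathcal O(n^2)$ flow computations in total, after which all numbers $L(\beta)$ are found in $\mathcal O(n^2)$ time. We show that the smallest of them is the optimum.

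  Given a drawing of $G$, let $\beta$ be a block with an edge on the outer face. For $B\ne\beta$, the blocks on the tree path from $A$ to $\beta$, with the point $v$ removed, form a connected set that avoids $B$ and touches the outer face. So the $a$ edges of $A$ at $v$ lie in the outer face of $B$. All blocks are thus drawn admissibly, and the drawing costs at least $L(\beta)$.

  Conversely, we combine admissible representations from the root downwards. Suppose that the part built so far has a corner at $v$ with $i$ free ports, that the outer corner of $B$ at $v$ has $j$ free ports, and that $i+j\ge4$. Insert $B$ into the former corner, and replace these $i+j$ free ports by $i+j-4$ free ports in the two new corners. Then $v$ has four ports again. The face that receives $B$ gains~4 from the outer face of $B$ and loses four free ports, so \eqref{eq:F} is preserved.

  It remains to ensure $i+j\ge4$. If $B$ is a bridge, then $j=3$, and $v$ still has a free port. At most one child of $v$ is not a bridge, and we insert it first. For this child we have $a\le2$ and $j\ge a$, so it suffices that the $4-a$ free ports of $v$ in $A$ lie in one corner. If they do not, then $a=2$ and each of the two corners has one. Take an edge of $A$ at $v$, and a dart $d$ of this edge with negative label. Raise $x(d)$ by~1, lower $x(\bar d)$ by~1, and move the free port of $v$ from the left of $d$ to its right. This preserves \eqref{eq:E} and~\eqref{eq:F} and does not increase the cost. In the end we obtain a representation of $G$ of cost at most $L(\beta)$.

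  For the bound on the bends, apply Corollary~\ref{cor:bends} to each biconnected block before combining them. This preserves admissibility, and combining never raises a label above~0.
\end{proof}

\section{Conclusion}

We derived the results of Bl\"asius, Rutter and Wagner on \textsc{OptimalFlexDraw} from one rounding lemma for a fixed embedding. With load at most~2 it justifies the dynamic program, with load~3 it handles cutvertices, and with load~4 it handles the outer face and bounds the bends of each edge. The two assumptions on the costs play separate roles. The free first bend allows us to round negative labels up to~0, and convexity turns the skeleton problems into ordinary minimum-cost flow problems.

\end{document}
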